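# The spectrum of the refined Diophantine exponent: a short proof with two letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen proved that the refined Diophantine exponent takes every value in $[1,\infty]$ on ternary words, and asked whether two letters suffice. We give a short elementary proof of Nguyen's theorem that also answers this question. The characteristic word of the union of the squares and the intervals $(k!,\,c\cdot k!]$ has exponent exactly $c$. A variant determines the joint spectrum of the ordinary and refined exponents.

## 1. Definitions and results

All intervals below are sets of integers, and $0$ counts as a square. Let $\mathbf a=a_0a_1\cdots$ be a word over a finite alphabet. A *comparison* is a triple of integers $(p,s,t)$ with $1\le p\le s+1\le t$. Its *mismatches* are the positions $i\in(s,t]$ with $a_i\ne a_{i-p}$.

The *Diophantine exponent* $\mathrm{Dio}(\mathbf a)$ of Adamczewski and Bugeaud [1] is the supremum of those $\rho$ for which there is a sequence of comparisons with $p\to\infty$, $t\ge\rho s$, and no mismatches.

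The *refined Diophantine exponent* $\mathrm{Rdio}(\mathbf a)$ of Nguyen [3] is the supremum of those $\rho\ge1$ that satisfy the following condition.

> $(*)_\rho$: For every $\varepsilon>0$ there are an integer $\delta\ge0$ and a sequence of comparisons with $p\to\infty$ and $t\ge\rho s$, such that the mismatches of each comparison are covered by $\delta$ intervals whose union has at most $\varepsilon(t-s)$ elements.

These are the definitions of [3, 4], with the triple $(r,s,t)$ used there rewritten by $p=s-r$. We always have $1\le\mathrm{Dio}(\mathbf a)\le\mathrm{Rdio}(\mathbf a)$. For the first inequality, take $t=s+1$ and use a letter that occurs infinitely often. Both exponents are infinite for periodic words.

### Previous results

The main theorem of [4] (Theorem 1.1 there) states that, over a ternary alphabet, the set of values of $\mathrm{Rdio}$ is $[1,\infty]$. Its proof, the only earlier one I know of, has three stages:

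1. The Azuma–Hoeffding inequality produces a binary word with uniformly small correlations.
2. Pieces of this word are interleaved with runs of a third letter.
3. A case analysis treats the possible positions of a repetition relative to these pieces and runs.

The resulting words are not explicit, and the binary case is left open [4, Question 9.1]. Corollary 3.5 of [4] states, with the proof omitted, that over four letters one can have $\mathrm{Dio}<\mathrm{Rdio}=c$ for any given $c>1$.

### What is new

**Theorem 1.** *Let $1\le c<\infty$, and call the intervals $B_k=(k!,\,c\cdot k!]$, $k\ge1$, blocks. Put*
$$
a_n=\begin{cases}1&\text{if $n$ is a square or lies in a block,}\\ 0&\text{otherwise.}\end{cases}
$$
*Then $\mathrm{Dio}(\mathbf a)=\mathrm{Rdio}(\mathbf a)=c$. Consequently, the spectrum of $\mathrm{Rdio}$ is $[1,\infty]$ over every finite alphabet with at least two letters.*

This contains [4, Theorem 1.1] and answers [4, Question 9.1]. The whole proof is in Section 2. It quotes no other result, and it needs no probability, correlation estimates or analysis of positions. The same method gives more.

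**Theorem 2.** *Over every finite alphabet with at least two letters, the set of values of the pair $(\mathrm{Dio},\mathrm{Rdio})$ is*
$$\{(1,1)\}\ \cup\ \{(d,c):1<d\le c\le\infty\}.$$

Two ideas come from earlier work. As in [4], long constant blocks give the lower bound. As in [3, Proposition 2.1], boundedly many intervals of mismatches leave room for a long exact repetition. The new point is that the pseudorandom word of [4] can therefore be replaced by a word that merely has no long exact repetitions. The squares provide one, because each gap between squares is longer than all earlier gaps.

## 2. Proof of Theorem 1

For $m\ge1$, let $G_m=(m^2,(m+1)^2)$ be the $m$th *gap* between squares.

**Lemma.** *If $1\le p\le m^2$, then $i-p$ is a square for some $i\in G_m$.*

*Proof.* Let $j=\lfloor\sqrt{m^2-p}\rfloor$. Then $j<m$, so
$$m^2-p<(j+1)^2\le m^2-p+2j+1<(m+1)^2-p.$$
Take $i=(j+1)^2+p$. ∎

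**Lower bound: $\mathrm{Dio}(\mathbf a)\ge c$.** We may assume $c>1$. The word is constant on $B_k$, so for large $k$ the comparison $(p,s,t)=(k,\ k!+k,\ \lfloor c\cdot k!\rfloor)$ has no mismatch. Moreover $t/s\to c$.

**Upper bound: $\mathrm{Rdio}(\mathbf a)\le c$.** Suppose that $(*)_\rho$ holds for some $\rho>c$. Fix $0<\varepsilon<1/c-1/\rho$, and take the corresponding $\delta$ and sequence of comparisons. Along this sequence $t\ge p\to\infty$. The window
$$W=(t/\rho,\ t]\subseteq(s,t]$$
has at least $(1-1/\rho)t$ elements.

*Step 1. For large $t$, the window meets at most one block, in at most $(1-1/c)t$ positions.* If $W$ meets $B_k$ and a later block, then $(k+1)!<t<\rho c\cdot k!$. This bounds $k$, and hence $t$. If $y$ is the largest element of $W\cap B_k$, then
$$|W\cap B_k|\le y-k!\le(1-1/c)y\le(1-1/c)t.$$

*Step 2. Remove from $W$ this block and the $\delta$ intervals covering the mismatches.* At least $(1/c-1/\rho-\varepsilon)t$ positions remain, and they form at most $\delta+2$ intervals. So there is an interval $J\subseteq W$ that meets no block, contains no mismatch, and satisfies
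$$|J|\ge\frac{1/c-1/\rho-\varepsilon}{\delta+2}\,t.$$

*Step 3. Apply the lemma in $J$.* Every gap meeting $[1,t]$ has at most $2\sqrt t$ elements. For large $t$ we have $|J|>4\sqrt t+1$, so $J$ contains two consecutive squares $m^2$ and $(m+1)^2$. Since $p\le s+1\le m^2$, the lemma gives $i\in G_m\subseteq J$ such that $i-p$ is a square. Thus $a_{i-p}\neq0$. But $a_i=0$, because $i$ is neither a square nor in a block. So $J$ contains a mismatch, a contradiction.

Hence $c\le\mathrm{Dio}(\mathbf a)\le\mathrm{Rdio}(\mathbf a)\le c$. Periodic words supply the remaining value $\infty$. ∎

## 3. The joint spectrum

The upper bound above used only the following property of the word.

> **(P)** The letters at squares are nonzero, and the letters at non-squares outside the blocks are zero.

We may therefore put some gaps of zeros back inside the blocks. These interrupt exact repetitions, but they are too short to affect approximate ones.

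*Proof of Theorem 2.* To see that no other pairs occur, we need that $\mathrm{Rdio}>1$ implies $\mathrm{Dio}>1$. This is [3, Proposition 2.1]; we include a proof. Apply $(*)_\rho$ with $\rho>1$ and $\varepsilon=1/2$, and put $\eta=(1-1/\rho)/(2\delta+2)$. Each $(s,t]$ contains a mismatch-free interval $(s',t']$ with
$$t'-s'\ge\frac{t-s}{2\delta+2}\ge\eta t\ge\eta s'.$$
The comparisons $(p,s',t')$ give $\mathrm{Dio}\ge1+\eta$.

Theorem 1 and periodic words realize all pairs with $d=c$. Now let $1<d<c\le\infty$. Define $\mathbf a$ as in Theorem 1, with $B_k=(k!,\infty)$ if $c=\infty$. Consider the set of real numbers
$$X=\{d^{\,j}k!\ :\ j,k\in\mathbb Z,\ k\ge1,\ j\ge0,\ d^{\,j}<k+1\}.$$
In increasing order, its elements start at $1$, tend to infinity, and have consecutive ratios at most $d$. Call the gaps $G_{\lfloor\sqrt x\rfloor}$, $x\in X$, *selected*. Let $\mathbf b$ be obtained from $\mathbf a$ by writing $0$ throughout every selected gap. We prove four inequalities.

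**$\mathrm{Rdio}(\mathbf b)\le c$.** For finite $c$ this holds because $\mathbf b$ satisfies (P). For $c=\infty$ there is nothing to prove.

**$\mathrm{Rdio}(\mathbf b)\ge c$.** Fix $1<\rho<c$, and take $p=k$, $s=k!+k$, $t=\lceil\rho s\rceil$. For large $k$, the interval $I=(k!,t]$ lies in $B_k$, and $t\le2\rho\cdot k!<(k+1)!$. So at most $\log_d(2\rho)$ elements $x\in X$ satisfy $k!<x\le t$.

Every selected gap meeting $I$, except possibly the first and the last, comes from such an $x$. Hence at most $h=2+\lfloor\log_d(2\rho)\rfloor$ selected gaps meet $I$. Each has at most $2\sqrt t$ elements, and $\mathbf b$ equals $1$ on the rest of $I$.

If $i$ is a mismatch, then $i$ or $i-p$ lies in one of these gaps. The mismatches are therefore covered by $2h$ intervals of total size at most $4h\sqrt t=o(t-s)$. Thus $(*)_\rho$ holds.

**$\mathrm{Dio}(\mathbf b)\ge d$.** For large $k$, the numbers $k!$ and $d\cdot k!$ are consecutive in $X$. Put
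$$u=(\lfloor\sqrt{k!}\rfloor+1)^2,\qquad t=\lfloor\sqrt{d\cdot k!}\rfloor^2.$$
The interval $[u,t]$ lies in $B_k$ and meets no selected gap. So the comparison $(k,u+k,t)$ has no mismatch, and $t/(u+k)\to d$.

**$\mathrm{Dio}(\mathbf b)\le d$.** Take comparisons $(p,s,t)$ without mismatches and with $p\to\infty$, so that $s\to\infty$. Choose $x\in X$ with
$$(\sqrt s+1)^2\le x\le d(\sqrt s+1)^2,$$
and put $m=\lfloor\sqrt x\rfloor$. Then $m>\sqrt s$, so $m^2\ge s+1\ge p$. The lemma gives $i\in G_m$ with $b_{i-p}=1$, whereas $b_i=0$ because $G_m$ is selected. Since $i>s$ and there is no mismatch in $(s,t]$, we get
$$t<i<(m+1)^2\le(\sqrt x+1)^2\le(d+o(1))s.$$

Hence $(\mathrm{Dio}(\mathbf b),\mathrm{Rdio}(\mathbf b))=(d,c)$. ∎

## 4. Remarks

**Using every letter.** A binary word is in particular a ternary word, but in Theorem 1 one can also make every letter of the alphabet occur infinitely often. Infinitely many squares lie outside the blocks. Writing arbitrary nonzero letters at these squares affects neither (P) nor the lower bound. For $c=\infty$, use a periodic word containing every letter.

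**Density.** Changing the first $h$ letters of a word can alter the mismatches of a comparison only within the interval $[p,p+h)$. For $\rho>1$ we have $t-s\to\infty$, so such a change preserves $(*)_\rho$. Hence every level set of $\mathrm{Rdio}$ is dense in the Cantor topology. This extends [4, Theorem 1.2(2)] to two letters.

**Dropping the bound $\delta$.** The upper bound in [4] uses only the number of mismatches. It therefore also applies to the larger exponent defined by asking merely for at most $\varepsilon(t-s)$ mismatches. Step 2 above does use $\delta$. The window argument nevertheless handles this variant too, still on two letters, if the squares are replaced by random letters as in [4].

Put $a_n=1$ on the blocks, and choose all other letters by independent fair coin tosses. Suppose that a comparison $(p,u,t)$ has $N$ positions of $(u,t]$ outside the blocks. Each such position is a mismatch with probability $1/2$, conditionally on all earlier letters, so these $N$ events are independent.

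Hoeffding's inequality [2] says that a sum of $N\ge1$ independent fair bits is below $N/2-\lambda$ with probability at most $e^{-2\lambda^2/N}$, for $\lambda>0$. So the comparison has fewer than $N/2-t^{2/3}$ mismatches with probability at most $e^{-2t^{1/3}}$. There are at most $t^2$ comparisons with a given $t$. By the Borel–Cantelli lemma, almost surely only finitely many comparisons have so few mismatches.

Now let $\rho>c$ and $t\ge\rho s$, and take $u=\lfloor t/\rho\rfloor\ge s$. For large $t$, Step 1 gives $N\ge(1/c-1/\rho)t$. Thus $(p,s,t)$ has at least $\frac12(1/c-1/\rho)t-t^{2/3}$ mismatches, which exceeds $\varepsilon t$ for small fixed $\varepsilon$ and large $t$. The lower bound is unchanged, so the larger exponent almost surely equals $c$.
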